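\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
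\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tp}{\tilde p}
\newcommand{\Hx}{\hat x}
\newcommand{\Ht}{\hat t}
\newcommand{\hl}{\hat\lambda}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title{Diffusive stability of subcritical convective Turing patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a subcritical convective Turing bifurcation can produce stable patterns of small amplitude. There is an open set of Ginzburg-Landau coefficients, violating both supercriticality and the Benjamin-Feir-Newell criterion, for which the underlying parabolic system has modulated pulse trains of amplitude $\sqrt\mu$ at distance $\mu$ above onset that are diffusively and nonlinearly stable on the whole line. As part of the proof, we justify Ginzburg-Landau stability predictions for general periodic modulated waves.
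\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that stable patterns of small amplitude can bifurcate at a \emph{subcritical} convective Turing instability. The weakly nonlinear theory of \cite{E,SS} was made rigorous for stationary patterns in \cite{M1,S,SZJV}, and for convective ones by Wheeler and Zumbrun \cite{WZ1,WZ2}. It produces stable small patterns under two sign conditions: supercriticality and the Benjamin-Feir-Newell criterion. We prove that, for an open set of bifurcations violating both conditions, there are nevertheless patterns of the usual amplitude $\sqrt\mu$ that are nonlinearly stable on the whole line. All coefficients are held fixed as $\mu\to0$, and no saturating term of higher order is used.

As in \cite{WZ2}, we write the equations for a perturbation $u(x,t)\in\RR^n$ of a constant state as
\begin{equation}\label{std}
u_t=L(\mu)u+\cN(u,\mu),\qquad L(\mu)=\sum_{j=0}^m\cL_j(\mu)\partial_x^j .
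\end{equation}
The real matrices $\cL_j$ are smooth in $\mu$, and $\cN$ is a smooth function of $\mu,u,\partial_xu,\dots,\partial_x^{m-1}u$ of quadratic order in $u$ and its derivatives. Let $\hat L(k,\mu)=\sum_j\cL_j(\mu)(ik)^j$ be the symbol.

\begin{hypothesis}\label{hyp}
The symbol satisfies the following conditions.

\noindent{\rm(H1)} The order $m\ge2$ is even, and the eigenvalues of $i^m\cL_m(0)$ have negative real part.

\noindent{\rm(H2)} For some $k_*\ge0$ there is a simple eigenvalue $\tl(k,\mu)$ of $\hat L(k,\mu)$, defined near $(k_*,0)$, with $\tl(k_*,0)=i\omega_*\in i\RR$. Apart from this eigenvalue and its conjugate at $-k_*$, all eigenvalues of $\hat L(k,0)$, $k\in\RR$, have negative real part.

\noindent{\rm(H3)} At $(k_*,0)$ we have $\Re\partial_\mu\tl>0$, $\Re\partial_k\tl=0$ and $\Re\partial_k^2\tl<0$.

\noindent{\rm(H4)} With $c_*:=-\Im\partial_k\tl(k_*,0)$, we have $\tau_*:=\omega_*+c_*k_*\ne0$.
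\end{hypothesis}

For $k_*>0$, condition (H4) says that the phase and group velocities differ, which is the generic convective situation. The case $k_*=0$ is a Hopf bifurcation, and is covered at no extra cost.

Let $r$ be the critical eigenvector. The ansatz $u\approx\eps A(\Hx,\Ht)e^{i(k_*x+\omega_*t)}r+c.c.$, with $\mu=\eps^2$, $\Hx=\eps(x-c_*t)$ and $\Ht=\eps^2t$, leads \cite{M2,WZ1} to the complex Ginzburg-Landau equation (cGL)
\begin{equation}\label{cGL}
A_{\Ht}=aA_{\Hx\Hx}+bA+\gamma|A|^2A,\qquad a=-\tfrac12\partial_k^2\tl(k_*,0),\quad b=\partial_\mu\tl(k_*,0).
\end{equation}
The Landau constant $\gamma$ is defined in \eqref{landau} below. The bifurcation is \emph{supercritical} if $\Re\gamma<0$ and \emph{subcritical} if $\Re\gamma>0$. The Benjamin-Feir-Newell criterion reads $\Re(\bar a\gamma)<0$. We set
\[
\alpha=\Im a/\Re a,\qquad \beta=\Im\gamma/\Re\gamma .
\]

\subsection{Existence}
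The patterns of the classical theory correspond to plane waves $A_0e^{i(\kappa\Hx+\omega\Ht)}$ of \eqref{cGL}. These have the eigenvalue $2|A_0|^2\Re\gamma$, so in the subcritical case all of them are unstable. Moreover, the nonzero $\Hx$-independent solutions of \eqref{cGL} then blow up in finite time. We therefore turn to the larger class of \emph{periodic modulated waves}
\begin{equation}\label{wave}
A=e^{i\hat\omega\Ht}P(\Hx-\hat c\Ht),\qquad P\ \text{periodic},\quad P'\ \text{and}\ iP\ \text{linearly independent over }\RR .
\end{equation}

Our waves are built from the explicit pulses $\sech^{1+i\nu}$ of Hocking and Stewartson \cite{HS}. On the curve
\[
\beta=\beta_H(\alpha):=\alpha+3\sqrt{1+\alpha^2}
\]
these pulses solve the subcritical equation with $b=0$, and so by scaling they exist with every amplitude \cite{AAS}. For $\beta$ slightly above $\beta_H(\alpha)$ they exist above onset. A single pulse is then unstable, because it sits on an unstable background. We use periodic arrays of pulses. The spacing is large enough that the pulses interact weakly, and small enough that the background instability has no room to develop between them.

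\subsection{Stability}
Let $\bar u(y,t)$ solve \eqref{std} in a moving frame $y=x-ct$. Suppose that $\bar u$ is periodic in $t$, and periodic in $y$ with period $Y$. We call $\lambda$ an \emph{exponent} at Bloch number $\theta$ if the linearized equation has a solution $e^{\lambda t+i\theta y/Y}V(y,t)$, where $V\ne0$ has the same two periods as $\bar u$. Exponents are counted modulo $i$ times the temporal frequency, with the multiplicity of the corresponding eigenvalue of the period map. For a wave \eqref{wave} we use the frame in which it is stationary, and the exponents are the usual Bloch eigenvalues. Following \cite{S,JNRZ}, we call a wave \emph{diffusively stable} if the following hold.

\medskip
\noindent(D1) For $\theta\in[-\pi,\pi]$, every exponent has negative real part, except for $\lambda=0$ at $\theta=0$.

\noindent(D2) At $\theta=0$ the exponent $0$ has algebraic multiplicity two. Its eigenspace is spanned by $\bar u_y$ and $\bar u_t$ (by $P'$ and $iP$ in the case \eqref{wave}).

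\noindent(D3) The two exponents near $0$ are analytic in $\theta$, with $\lambda_j(\theta)=ic_j\theta-d_j\theta^2+O(\theta^3)$, where $c_1\ne c_2$ are real and $d_1,d_2>0$.
\medskip

Our main result is the following.

\begin{theorem}[Subcritical stability]\label{main}
There are $\alpha_0>0$ and a continuous function $h>0$ such that, with
\[
\cO=\{(\alpha,\beta):\ \alpha>\alpha_0,\ 0<\beta-\beta_H(\alpha)<h(\alpha)\},
\]
the following holds. Assume Hypothesis \ref{hyp}, $\Re\gamma>0$, and $(\alpha,\beta)\in\cO\cup(-\cO)$. Then for every sufficiently small $\mu>0$, system \eqref{std} has a solution $\bar u$ that is periodic in space, periodic in time in a moving frame, and satisfies
\[
C^{-1}\sqrt\mu\le\|\bar u\|_{L^\infty}\le C\sqrt\mu ,
\]
with $C$ independent of $\mu$. It is diffusively stable, and it is nonlinearly asymptotically stable on the line in the sense of Theorem \ref{nonlin}.
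\end{theorem}

Since $\Re\gamma>0$ and $\alpha\beta>0$, the Benjamin-Feir-Newell criterion also fails for these systems.

\begin{example}
The dispersive Swift-Hohenberg equation
\[
u_t=-(1+\partial_x^2)^2u+\mu u+\tfrac43\alpha\,u_{xxx}+u^3+\beta(u^3)_x
\]
has $k_*=1$, $\tau_*=\frac83\alpha$, $a=4(1+i\alpha)$ and $\gamma=3(1+i\beta)$. Of its two nonlinear terms, the first increases the $L^2$ norm and the second conserves it. Nevertheless, for $(\alpha,\beta)\in\cO$ it has stable patterns of amplitude $\sqrt\mu$ for all small $\mu>0$.
\end{example}

Theorem \ref{main} is the combination of the next two theorems with Theorem \ref{nonlin}. The first concerns (cGL) alone.

\begin{theorem}[Stable pulse trains]\label{cGLthm}
If $\Re a,\Re b,\Re\gamma>0$ and $(\alpha,\beta)\in\cO\cup(-\cO)$, then \eqref{cGL} has a diffusively stable wave \eqref{wave} with $\hat c=0$ and $P$ even.
\end{theorem}

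The second does for modulated waves what \cite{WZ2} does for plane waves. It places no condition on $\gamma$.

\begin{theorem}[Validity of (cGL) stability]\label{transfer}
Assume Hypothesis \ref{hyp}, and let \eqref{wave} be a diffusively stable wave of \eqref{cGL}. Then for every sufficiently small $\mu>0$, system \eqref{std} has a diffusively stable solution
\[
\bar u=\eps P(\eps y)e^{i(k_*y+\tau t)}r+c.c.+O(\eps^2),\qquad y=x-ct,
\]
periodic in $y$ and in $t$. Here $\eps=\sqrt\mu+O(\mu)$, $c=c_*+\eps\hat c+O(\eps^2)$ and $\tau=\tau_*+O(\eps)$.
\end{theorem}

We assume (D1) in full, and not only a long-wave condition, because (cGL) waves can also be unstable at finite wavelength \cite{MV}.

\subsection{Behavior}
Perturbations of $\bar u$ decay at the diffusive rate, and their leading part is a modulation of its two phases.

\begin{theorem}[Nonlinear stability]\label{nonlin}
Let \eqref{std} be parabolic, that is, let {\rm(H1)} hold for $\cL_m(\mu)$. Let $\bar u(y,t)$ be a smooth, doubly periodic, diffusively stable solution. If $E_0:=\|u_0-\bar u(\cdot,0)\|_{L^1\cap H^m}$ is sufficiently small, then the solution $u(y,t)$ with data $u_0$ is global, and
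\[
\|u(t)-\bar u(t)\|_{L^\infty}\le CE_0(1+t)^{-1/2}.
\]
Moreover, there is a modulation $\varphi(y,t)\in\RR^2$ such that $v:=u\circ(\id-\varphi)-\bar u$ satisfies
\[
\|\varphi(t)\|_{L^2}\le CE_0(1+t)^{-1/4},\qquad \|v(t)\|_{L^2}+\|\nabla_{y,t}\varphi(t)\|_{L^2}\le CE_0(1+t)^{-3/4}.
\]
\end{theorem}

\subsection{Discussion and open problems}
That dispersion might take the place of a saturating nonlinearity was suggested by numerical and formal studies. These include Hocking and Stewartson \cite{HS}, Bretherton and Spiegel \cite{BS}, and especially Sch\"opf and Kramer \cite{SK}, who found small-amplitude periodic and chaotic solutions of the subcritical equation; see also \cite{PSKK,AK}. Theorem \ref{main} confirms this phenomenon on the whole line and for the underlying system. It has no analog for the real Ginzburg-Landau equation. There the linearization $\cL$ about a periodic steady state $P\ne0$ is self-adjoint, and $\langle\cL P,P\rangle=2\gamma\int|P|^4>0$.

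We know of no earlier proof that a nontrivial solution of the subcritical cubic equation is stable on the line. The closest rigorous results are these.
\begin{itemize}
\item Blow-up profiles are constructed in \cite{MZ}.
\item Periodic standing waves are constructed for small powers of the nonlinearity in \cite{CDW}.
\item Ivey and Lafortune \cite{IL} show that the cnoidal waves persisting from the focusing Schr\"odinger equation are unstable on the line.
\item Kapitula and Sandstede \cite{KS} obtain stable single pulses when a quintic term is added and the background is stable.
\item Bengel and de Rijk \cite{BdR} obtain diffusively stable soliton trains for the Lugiato-Lefever equation. There the background is again stable, and each pulse has only one neutral mode.
\end{itemize}

Several ingredients of the proof come from earlier work. The explicit solutions of the linearized Schr\"odinger equation are Kaup's \cite{K}, and their use at the edge of the essential spectrum follows \cite{KS}. The long-period limit was developed in \cite{G,SaS}. Binding of pulses through oscillatory tails is described in \cite{Ma}, and a Birman-Schwinger formulation for (cGL) pulses appears in \cite{GZL}. Section \ref{s:full} adapts the Lyapunov-Schmidt method of \cite{M1,WZ2}. Section \ref{s:nonlin} adapts the modulation scheme of \cite{JZ,JNRZ} to a modulation of time as well as space.

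There are two main new difficulties. First, the pulse is unstable and the limiting soliton has threshold resonances, so the existing long-period theory does not apply. We show in Proposition \ref{pulse} that the cubic \emph{gain} damps these resonances. Second, the positions and phases of the pulses form a coupled system, whose long-wave limit is degenerate at leading order in $\nu$. We show in Lemma \ref{matrix} that at the next order it is hyperbolic for spacings in certain windows of length two.

The set $\cO$ is open and unbounded, but it is thin, and we do not compute $h$. It would be interesting to determine the full set of subcritical coefficients admitting stable waves, in particular at moderate dispersion. We also leave open the dependence of the basin of attraction on $\mu$, quasilinear systems, and systems with conservation laws \cite{WZ3}.

\section{Linear stability of the complex Ginzburg-Landau pulse}\label{s:pulse}

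In this section and the next we drop the hats on $x$ and $t$. By rescaling $A,x,t$ and multiplying $A$ by $e^{i\omega t}$, we may multiply $a$ and $\gamma$ by arbitrary positive numbers, and replace $b$ by any number with positive real part. Complex conjugation changes $(\alpha,\beta)$ to $(-\alpha,-\beta)$. None of these operations affects diffusive stability. We take
\begin{equation}\label{param}
p=1+i\nu,\qquad q=p(p+1),\qquad a=\frac{i-\delta}{p^2},\qquad \gamma=aq,
\end{equation}
with $\nu>0$ small and $0\le\delta\le\nu^2$.

At $\delta=0$ this gives $\Re a,\Re\gamma>0$, $\alpha=(1-\nu^2)/(2\nu)$ and $\beta=(2+\nu^2)/\nu=\beta_H(\alpha)$. Increasing $\delta$ increases $\arg a$ and $\arg\gamma$ by the same amount. Along the curve, on the other hand, $d\arg\gamma/d\arg a=\frac12-\frac{1+\nu^2}{4+\nu^2}<1$. Hence $(\nu,\delta)$ are local coordinates near the curve, and $\delta>0$ corresponds to $\beta>\beta_H(\alpha)$. To prove Theorem \ref{cGLthm}, it is therefore enough to treat each small $\nu>0$ and all sufficiently small $\delta>0$, locally uniformly in $\nu$.

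Suppose that $P$ solves
\begin{equation}\label{profile}
P''-\tp^2P+q|P|^2P=0
\end{equation}
for some $\tp\in\CC$. Then $e^{i\omega t}P$ solves (cGL) provided $i\omega-b=a\tp^2$. Treating the perturbation and its conjugate as independent unknowns $v=(v_1,v_2)$, we obtain the eigenvalue problem
\begin{equation}\label{evp}
H(\lambda)v:=v''-\diag(\kappa_1^2,\kappa_2^2)v+V_Pv=0,\qquad
V_P=\begin{pmatrix}2q|P|^2&qP^2\\ \bar q\bar P^2&2\bar q|P|^2\end{pmatrix},
\end{equation}
where $\kappa_1^2=\tp^2+\lambda/a$ and $\kappa_2^2=\overline{\tp}^2+\lambda/\bar a$. Thus $H(\lambda)=H(0)-\lambda B$, with $B=\diag(1/a,1/\bar a)$. We write $[w]=(w,\bar w)$, and we use the bilinear pairing $\langle\psi,v\rangle=\frac12\int\psi\cdot v$. Note that $\langle[\Psi],[w]\rangle=\Re\int\Psi w$.

Put $S=\sech x$ and $T=\tanh x$. The pulse $Q=S^p$ solves \eqref{profile} with $\tp=p$. For the rest of this section $P=Q$ and $V=V_Q$.

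\subsection{Lyapunov-Schmidt reduction}
We use the reduction in the following standard form.

\begin{lemma}\label{LS}
Let $\cB_0$ be Fredholm of index zero. Let $f_1,f_2$ be a basis of its kernel, and let $\psi=(\psi_1,\psi_2)$ be a basis of the functionals annihilating its range. Choose functionals $g=(g_1,g_2)$ with $g_j(f_k)=\delta_{jk}$. Then for $\cB$ near $\cB_0$ there is a $2\times2$ matrix $\cD[\cB]$, analytic in $\cB$, with the following properties.
\begin{enumerate}
\item[(i)] The map $g$ takes $\ker\cB$ isomorphically onto $\ker\cD[\cB]$.
\item[(ii)] For every $f$, we have $\cD[\cB]\,g(f)=\psi(\cB f)+O(\|\cB-\cB_0\|\,\|\cB f\|)$.
\item[(iii)] Let $\cB(\lambda)$ be analytic with $\cD[\cB(0)]=0$. Then $\partial_\lambda\cD$ is singular at $\lambda=0$ if and only if there is a Jordan chain, that is, an analytic $f(\lambda)$ with $f(0)\ne0$ and $\cB(\lambda)f(\lambda)=O(\lambda^2)$.
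\end{enumerate}
\end{lemma}

\begin{proof}
Choose vectors $h_k$ with $\psi_j(h_k)=\delta_{jk}$. The system
\[
\cB\tilde f=\sum_je_jh_j,\qquad g(\tilde f)=z
\]
is boundedly invertible for $(\tilde f,e)$ at $\cB_0$, and hence for nearby $\cB$. Define $\cD[\cB]z=e$. Then (i) is clear. For (ii), take $z=g(f)$. Then $\|\tilde f-f\|\le C\|\cB f\|$ and $e-\psi(\cB f)=\psi((\cB-\cB_0)(\tilde f-f))$. In (iii), one direction follows from (ii), and the other by taking $f=\tilde f$.
\end{proof}

Let $\cX$ be the space of measurable $f:\RR\to\CC^2$ with $\|f\|:=\operatorname{ess\,sup}e^{|x|/2}|f|<\infty$. Put $G_\kappa=e^{-\kappa|x|}/(2\kappa)$. For small $\lambda$, let $G(\lambda)$ be convolution with $\diag(G_{\kappa_1},G_{\kappa_2})$. Setting $v=G(\lambda)f$ turns \eqref{evp} into the equation $\cB_\infty(\lambda)f=0$, where
\[
\cB_\infty(\lambda):=I-VG(\lambda)=-H(\lambda)G(\lambda).
\]
This is a compact perturbation of the identity on $\cX$. It is analytic in $\lambda$ and smooth in $(\nu,\delta)$.

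\begin{lemma}\label{adjoint}
For small $\nu\ge0$, the kernel of $H(0)$ is spanned by $\phi_1=[iQ]$ and $\phi_2=[Q']$. The kernel of its transpose is spanned by $\psi_j=[\Psi_j]$, with $\Psi_1$ even and $\Psi_2$ odd. These can be normalized so that $W_j:=Q\Psi_j$ satisfy, in $L^1$,
\begin{equation}\label{W}
W_1=iS^2+\nu S^2(1+2xT)+O(\nu^2),\qquad W_2=-S^2T+2i\nu S^2(x-T)+O(\nu^2).
\end{equation}
The limits $w_j=\lim_{x\to+\infty}e^{2px}W_j$ satisfy
\begin{equation}\label{tails}
w_1=4i(1-i\nu)+O(\nu^2),\qquad w_2=-4(1+2i\nu)+O(\nu^2).
\end{equation}
\end{lemma}

\begin{proof}
At $\nu=0$, the operator $H(0)$ acts as $L_+=\partial_x^2-1+6S^2$ on real parts, and as $L_-=\partial_x^2-1+2S^2$ on imaginary parts. The kernels of these two operators are spanned by $S'$ and $S$. Since $\phi_1$ and $\phi_2$ lie in the kernel for every $\nu$, the dimension remains two. So the kernel of the transpose is also two-dimensional, and it varies smoothly in $\cX$.

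The transposed equation is $\Psi''-p^2\Psi+2qS^2\Psi+\overline{qQ^2\Psi}=0$. For $W=Q\Psi$ it becomes
\[
W''+2p(TW)'+2S^2\Re(qW)=0 .
\]
Write $W=W^0+\nu W^1+O(\nu^2)$. Then
\[
(W^1)''+2(TW^1)'+4S^2\Re W^1=-2i(TW^0)'+6S^2\Im W^0 .
\]
For $W^0=iS^2$, the right side is $12S^4-4S^2$. With $W^1=Sf$ and $f$ real, the left side is $SL_+f$. Since $L_+S=4S^3$ and $L_+(xS)'=2S$, a solution is $f=3S-2(xS)'=S+2xST$.

For $W^0=-S^2T$, the right side is $2i(S^2T^2)'$. With $W^1=iS^2f$ and $f$ real, it suffices that $f'=2T^2$, so we take $f=2(x-T)$.

In each case $W^1$ is unique up to a real multiple of $W^0$, which we absorb in the normalization. This proves \eqref{W}.

Finally, $\psi_j=G(0)V^T\psi_j$, and both $V^T\psi_j$ and its $\nu$-derivative are $O(e^{-2|x|})$. So the limit defining $w_j$ exists, is smooth in $\nu$, and commutes with $\partial_\nu$. Hence $\partial_\nu w_j|_{\nu=0}=\lim e^{2x}(2ixW^0+W^1)$. This equals $4$ for $j=1$ and $-8i$ for $j=2$, which gives \eqref{tails}.
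\end{proof}

We apply Lemma \ref{LS} with $\cB_0=\cB_\infty(0)$, $f_k=V\phi_k$, and the functionals $\langle\psi_j,\cdot\rangle$. We choose $g_j$ and $h_j$ smooth in $\nu$, with the parity of $\phi_j$, and real with respect to the conjugation $(f_1,f_2)\mapsto(\bar f_2,\bar f_1)$. Write $\cD_\infty(\lambda)=\cD[\cB_\infty(\lambda)]$.

\subsection{Small eigenvalues}

\begin{lemma}\label{small}
We have $\cD_\infty(\lambda)=\lambda\diag(E_1(\lambda),E_2(\lambda))$, where
\[
E_j(\lambda)=n_j+\lambda\big(\tfrac12+O(|\lambda|+\nu)\big),\qquad n_1=\delta(2+O(\nu)),\qquad n_2=\tfrac43\nu+O(\nu^2),
\]
and the $n_j$ are real. Consequently, there is $\rho_0>0$, independent of small $\nu$, such that
\begin{equation}\label{Elower}
|E_j(\lambda)|\ge C^{-1}(|\lambda|+n_j)\quad\text{if } |\lambda|\le\rho_0 \text{ and } \Re\lambda\ge0,\ \text{ or if } |\lambda|\le\delta/2 .
\end{equation}
\end{lemma}

\begin{proof}
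The matrix is diagonal by parity, and it vanishes at $\lambda=0$. Apply Lemma \ref{LS}(ii) to the $f$ with $G(\lambda)f=\phi_j$. This gives $n_j=\langle\psi_j,B\phi_j\rangle$, that is,
\[
n_1=\Re\Big(\frac ia\int W_1\Big),\qquad n_2=-\Re\Big(\frac pa\int TW_2\Big).
\]

Differentiating the family of pulses $\eta Q(\eta x)$ at $\eta=1$ gives $H(0)[(xQ)']=[2p^2Q]$. Pairing with $\psi_1$ shows that $p^2\int W_1$ is purely imaginary. By \eqref{W} it equals $i(2+O(\nu))$. Since $i/a=p^2/(1+i\delta)$, the formula for $n_1$ follows.

By \eqref{W} we also have $\int TW_2=-\frac23(1-i\nu)+O(\nu^2)$. Since $p/a=-i(1+3i\nu)+O(\nu^2)$, the formula for $n_2$ follows.

At $\nu=\delta=0$, put $\phi_1^1=[\frac12(xS)']$ and $\phi_2^1=[-\frac i2xS]$. Then $H(0)\phi_j^1=B\phi_j$. Apply Lemma \ref{LS}(ii) with $G(\lambda)f=\phi_j+\lambda\phi_j^1$. This gives $E_j'(0)=\langle\psi_j,B\phi_j^1\rangle$. These two numbers are $\frac12\int S(xS)'=\frac12$ and $-\frac12\int xSS'=\frac12$.

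Finally, \eqref{Elower} follows from the expansion, because $n_j\ge\delta\ge0$.
\end{proof}

\subsection{The remaining spectrum}
The next result excludes both eigenvalues and threshold resonances.

\begin{proposition}\label{pulse}
Let $\delta=0$ and let $\nu>0$ be sufficiently small. If $\Re\lambda\ge0$ and $\lambda\ne0$, then $H(\lambda)v=0$ has no nonzero solution with $v'\in L^2(\RR)$.
\end{proposition}

\begin{proof}
Here $\kappa_1=p\sqrt{1-i\lambda}$ and $\kappa_2=\bar p\sqrt{1+i\lambda}$. We take the first root in the closed fourth quadrant and the second in the closed first quadrant. Then either $\Re\kappa_j>0$ or $\kappa_j=0$.

Let $v$ be such a solution, and put $f=Vv$. Since $|v|\le C(1+|x|)^{1/2}$, the function $f$ decays exponentially. If $\kappa_j\ne0$, then $v_j=G_{\kappa_j}*f_j$. If $\kappa_j=0$, then $v_j'(\pm\infty)=0$. In both cases
\begin{equation}\label{rad}
v_j'(x)\pm\kappa_jv_j(x)=\pm\int_{\pm(y-x)>0}e^{-\kappa_j|x-y|}f_j(y)\,dy .
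\end{equation}
It follows that
\begin{equation}\label{apriori}
\|v_j\|_\infty\le|v_j(0)|+\int|y||f_j|\,dy,\qquad 2|\kappa_j|\,\|v_j\|_\infty\le\|f_j\|_{L^1}.
\end{equation}

Suppose now that the proposition fails along a sequence $\nu\to0$, and normalize $\|v\|_\infty=1$. By \eqref{apriori}, $\lambda$ stays bounded. Along a subsequence, $\lambda\to\lambda_*$ and $v\to v_*$ locally uniformly, and $v_*\ne0$, again by \eqref{apriori}. The limit is a bounded solution of the problem with $\nu=0$, and it satisfies \eqref{rad}. Lemma \ref{small} shows that $|\lambda|>\rho_0$, so $\lambda_*\ne0$.

\emph{The limit problem.} At $\nu=0$, the potential $V_0=2S^2\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ is symmetric, and $\kappa_1^2+\kappa_2^2=2$. Put
\[
J_\kappa=e^{-\kappa x}\big((\kappa+T)^2,\,-S^2\big),
\]
and let $\tilde J_\kappa$ be the same vector with its components exchanged. Direct substitution shows that $J_{\pm\kappa_1}$ and $\tilde J_{\pm\kappa_2}$ are solutions.

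The form $\Omega(u,w)=u\cdot w'-u'\cdot w$ is constant on pairs of solutions. It is nondegenerate on the four-dimensional solution space. Evaluating it at $+\infty$ or at $-\infty$ gives
\[
\Omega(J_\kappa,J_{-\kappa})=\Omega(\tilde J_\kappa,\tilde J_{-\kappa})=2\kappa(\kappa^2-1)^2,\qquad \Omega(J_{\pm\kappa_1},\tilde J_{\pm\kappa_2})=0,
\]
the last for all four choices of sign. In the same way, \eqref{rad} shows that $v_*$ is $\Omega$-orthogonal to all four of these solutions.

If $\lambda_*\ne\pm i$, the four solutions form a basis. Then $v_*=0$, a contradiction. By conjugation symmetry it remains to consider $\lambda_*=-i$. In this case $\kappa_1\to0$ and $\kappa_2\to\sqrt2$. The $\Omega$-orthogonal complement of $J_0,\tilde J_{\pm\sqrt2}$ is spanned by $J_0$. After multiplying by a constant, we may therefore assume that $v_*=J_0=(T^2,-S^2)$.

\emph{The threshold.} We pair the equation for $v$ with $J_0$ and integrate by parts. The boundary terms vanish, because $v$ is bounded and $v',J_0'\to0$. This gives
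\begin{equation}\label{edge}
\int J_0\cdot(V-V_0)v=\kappa_1^2\int T^2v_1-(\kappa_2^2-2)\int S^2v_2 .
\end{equation}
We evaluate the three terms in turn, using $\int S^2T^4=\frac25$, $\int S^4=\frac43$ and $\int S^6=\frac{16}{15}$.

At $\nu=0$, the matrix $\partial_\nu V$ has diagonal entries $6iS^2$ and $-6iS^2$, and its off-diagonal part is antisymmetric. So the left side of \eqref{edge} is
\[
\nu\Big(6i\int S^2(T^4-S^4)+o(1)\Big)=\nu(-4i+o(1)).
\]
Next, $\kappa_2^2=\bar p^2(2-\kappa_1^2/p^2)=2-4i\nu+O(\nu^2+|\kappa_1|^2)$, and $\int S^2v_2\to-\frac43$. Finally, $\kappa_1^2\int T^2v_1=\int f_1+O(|\kappa_1|^2)$, and
\[
\int f_1=2\kappa_1v_1(0)+\int(1-e^{-\kappa_1|y|})f_1\,dy=\kappa_1(2+o(1)).
\]
In the last step we used $v_1(0)\to0$ and $\int|y|f_1\to-\int|y|(T^2)''=2$. These formulas also hold if $\kappa_1=0$.

Thus \eqref{edge} becomes
\[
\kappa_1(2+o(1))=\nu\big(\tfrac{16}3i-4i+o(1)\big),
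\]
so that $\kappa_1/(p\nu)\to\frac23i$. But $\kappa_1/p$ lies in the closed fourth quadrant. This is a contradiction.
\end{proof}

\section{Periodic complex Ginzburg-Landau solutions}\label{s:trains}

We now fix a small $\nu>0$, let $\delta\to0$, and choose the period so that
\begin{equation}\label{ell}
\ell=\frac{(2N+1)\pi}{\nu}+s,\qquad N\in\ZZ,\quad s\in[\tfrac32,\tfrac52],\qquad \delta^{-1/4}\le\ell\le\delta^{-1/3}.
\end{equation}
This is possible for all small $\delta$. Note that $\delta\ell^2\to0$, while $e^{-\ell}$ is smaller than every power of $\delta$. Constants in this section may depend on $\nu$, locally uniformly. Those in terms written $O(\nu)$ or $O(\nu^2)$ are absolute.

Let $\chi$ be the indicator function of $I=[-\ell/2,\ell/2]$. We consider on $I$ the Bloch conditions
\[
(v,v')(\ell/2)=e^{i\theta}(v,v')(-\ell/2).
\]
By the method of images, the inverse of $\kappa^2-\partial_x^2$ under these conditions has the kernel $G_\kappa(x-y)+R_\theta(x,y)$, where
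\begin{equation}\label{R}
R_\theta(x,y)=\frac{\Gamma(\theta)e^{\kappa(x-y)}+\Gamma(-\theta)e^{-\kappa(x-y)}}{2\kappa},\qquad \Gamma(\theta)=\sum_{j\ge1}e^{j(i\theta-\kappa\ell)} .
\end{equation}
Suppose that $\varrho=\Re\kappa\in[\frac56,\frac32]$, $|\Im\theta|\le1$ and $x\in I$. Direct integration gives
\begin{equation}\label{Rbound}
|R_\theta\chi f(x)|+|G_\kappa*((1-\chi)f)(x)|\le Ce^{\varrho(|x|-\ell/2)-\ell/4}\|f\| .
\end{equation}

\subsection{Existence}

\begin{proposition}\label{exist}
For large $\ell$ there are $\tp=p+i\varsigma$, with $\varsigma$ real and $|\varsigma|\le Ce^{-\ell}$, and an even $\ell$-periodic solution $P$ of \eqref{profile}, such that $|P-Q|\le Ce^{|x|-\ell}$ on $I$.
\end{proposition}

\begin{proof}
We work with even elements $[f]\in\cX$, and look for a zero of
\[
F_\ell(f,\varsigma)=f-\chi\,q|P|^2P,\qquad P=G_{\tp}*(\chi f)+R_0\chi f,
\]
where $\kappa=\tp$ in \eqref{R}. Let $F_\infty$ be the same map with $\chi=1$ and $R_0=0$. It vanishes at $(f_0,0)$, where $f_0=q|Q|^2Q$.

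At this point, the $f$-derivative of $F_\infty$ is $\cB_0$, and the $\varsigma$-derivative is $VG(0)[2ipQ]$. The latter is not in the range of $\cB_0$, because
\[
\langle\psi_1,VG(0)[2ipQ]\rangle=\Re\Big(2ip\int W_1\Big)=-4+O(\nu).
\]
So the derivative of $F_\infty$ is invertible once we impose the phase condition $g_1([f-f_0])=0$.

By \eqref{Rbound} with $\varrho=1$, we have $F_\ell\to F_\infty$ in $C^1$ near $(f_0,0)$. Since $f_0=O(e^{-3|x|})$, formula \eqref{R} gives the sharper bound $|P-Q|\le Ce^{|x|-\ell}$ on $I$ at the point $(f_0,0)$. Hence $\|F_\ell(f_0,0)\|\le Ce^{-\ell}$. The contraction mapping theorem now gives a zero with $\|f-f_0\|+|\varsigma|\le Ce^{-\ell}$. This correction changes $P$ by $O(e^{-\ell})$ on $I$.
\end{proof}

We take $b=-\Re(a\tp^2)=\delta+O(e^{-\ell})>0$ and $\omega=\Im(a\tp^2)$. Then $e^{i\omega t}P$ is a wave \eqref{wave}. On $I$ we have
\begin{equation}\label{VP}
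|V_P|\le Ce^{-2|x|},\qquad |V_P-V_Q|\le Ce^{-\ell}.
\end{equation}

\subsection{General stability}
The Bloch eigenvalue problem is \eqref{evp} on $I$, with the Bloch conditions. We first confine any unstable eigenvalues to a small disc.

\begin{lemma}\label{outer}
For $\delta$ sufficiently small and $\theta$ real, there are no Bloch eigenvalues with $\Re\lambda\ge0$ and $|\lambda|\ge\rho_0$.
\end{lemma}

\begin{proof}
Suppose there are, along a sequence on which $\delta\to0$ and $\nu$ converges to a small positive limit. Normalize the eigenfunctions by $\int_Ie^{-2|x|}|v|^2=1$. Multiply the two equations in \eqref{evp} by $a\bar v_1$ and $\bar a\bar v_2$, and integrate over $I$. By \eqref{VP}, we obtain
\[
\Re a\,\|v'\|_{L^2(I)}^2\le b\|v\|_{L^2(I)}^2+C,\qquad |\lambda|\,\|v\|_{L^2(I)}^2\le C\|v\|_{H^1(I)}^2 .
\]
On the other hand, $\|v\|_{L^2(I)}^2\le C\ell+C\ell^2\|v'\|_{L^2(I)}^2$. Since $b\ell^2\to0$, it follows that $\|v'\|_{L^2(I)}\le C$. Since $\|v\|_{L^2(I)}\ge1$, it then follows that $|\lambda|\le C$.

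In particular $|v|\le C(1+|x|)^{1/2}$, so the normalization survives passage to a locally uniform limit. The limit is a nonzero solution of the pulse problem with $\delta=0$, $\lambda\neq0$, $\Re\lambda\ge0$ and $v'\in L^2(\RR)$. This contradicts Proposition \ref{pulse}.
\end{proof}

We may assume $\rho_0$ so small that the following construction applies for $|\lambda|\le2\rho_0$. The Bloch eigenfunctions correspond to the kernel of
\[
\cB_\ell(\lambda,\theta)=I-\chi V_P\big(G(\lambda)+R_\theta\big)\chi ,
\]
where now $\kappa=\kappa_j$ in the $j$th component, with $\kappa_j$ formed from $\tp$. By \eqref{Rbound} and \eqref{VP},
\begin{equation}\label{close}
\|\cB_\ell(\lambda,\theta)-\cB_\infty(\lambda)\|\le Ce^{-2\ell/3},\qquad |\lambda|\le2\rho_0,\quad|\Im\theta|\le1 .
\end{equation}

Put $\cD_\ell(\lambda,\theta)=\cD[\cB_\ell(\lambda,\theta)]$. This matrix is analytic, and $2\pi$-periodic in $\theta$. Since $[iP]$ and $[P']$ are periodic solutions at $\lambda=0$, we have $\cD_\ell(0,0)=0$. Reflection and conjugation give, with $\Sigma=\diag(1,-1)$,
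\begin{equation}\label{sym}
\cD_\ell(\lambda,-\theta)=\Sigma\,\cD_\ell(\lambda,\theta)\,\Sigma,\qquad \overline{\cD_\ell(\lambda,\theta)}=\cD_\ell(\bar\lambda,-\bar\theta).
\end{equation}

\begin{lemma}\label{matrix}
For real $\theta$,
\[
\cD_\ell(0,\theta)=e^{-\ell}\begin{pmatrix}M_{11}(1-\cos\theta)&iM_{12}\sin\theta\\ iM_{21}\sin\theta&M_{22}(1-\cos\theta)\end{pmatrix},
\]
where the $M_{jk}$ are real analytic functions of $\theta$ with real values. Up to errors $O(\nu^2)+O(e^{-\ell/3})$,
\[
M_{11}=M_{22}=16,\qquad M_{12}=16\nu(s-1),\qquad M_{21}=16\nu(3-s).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{LS}(ii) with $f=f_k$, once at $\theta$ and once at $0$, and subtract. Using \eqref{close} and $\cD_\ell(0,0)=0$, we get
\[
\cD_\ell(0,\theta)_{jk}=-\langle\psi_j,\chi V_P(R_\theta-R_0)\chi f_k\rangle+O(e^{-4\ell/3}),\qquad|\Im\theta|\le1 .
\]
We have $\psi_j=O(e^{-|x|})$ and $f_k=O(e^{-3|x|})$. So, with error $O(\ell e^{-2\ell})$, we may replace $V_P$ by $V_Q$, $\tp$ by $p$, $\chi$ by $1$, and $\Gamma(\pm\theta)$ by its first term.

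As $x\to+\infty$, the first components of $\phi_k$ and $\psi_j$ behave like $2^pt_ke^{-px}$ and $2^{-p}w_je^{-px}$, where $t_1=i$ and $t_2=-p$. Since $\phi_k=G(0)f_k$ and $\psi_j=G(0)V_Q^T\psi_j$, this means that
\[
\int e^{px}(f_k)_1=2p\,2^pt_k,\qquad \int e^{px}(V_Q^T\psi_j)_1=2p\,2^{-p}w_j .
\]
The integrals against $e^{-px}$ follow by parity, and the second components are the complex conjugates. Hence
\[
\cD_\ell(0,\theta)_{jk}=2e^{-\ell}C_{jk}\big((-1)^k(e^{i\theta}-1)+(-1)^j(e^{-i\theta}-1)\big)+O(e^{-4\ell/3}),
\]
where $C_{jk}=\Re(pw_jt_ke^{-i\nu\ell})$. By \eqref{tails}, up to $O(\nu^2)$,
\[
pw_1t_1=-4,\quad pw_1t_2=-4i(1+i\nu),\quad pw_2t_1=-4i(1+3i\nu),\quad pw_2t_2=4(1+4i\nu).
\]
By \eqref{ell}, $e^{-i\nu\ell}=-1+i\nu s+O(\nu^2)$. Therefore, up to $O(\nu^2)$,
\[
C_{11}=4,\qquad C_{12}=4\nu(s-1),\qquad C_{21}=-4\nu(3-s),\qquad C_{22}=-4 .
\]
This gives the stated leading terms.

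By \eqref{sym}, the diagonal entries are real and even, and the off-diagonal entries are imaginary and odd. All entries are $2\pi$-periodic and vanish at $\theta=0$. So the diagonal entries are divisible by $1-\cos\theta$, and the others by $\sin\theta$. The error bound survives this division, by the maximum principle in the strip $|\Im\theta|\le1$.
\end{proof}

For $s\in[\frac32,\frac52]$, all four $M_{jk}$ are thus positive and bounded away from zero. This is the reason for the choice \eqref{ell}.

\begin{proof}[Proof of Theorem \ref{cGLthm}]
Let $\theta\in[-\pi,\pi]$ and $|\lambda|\le\rho_0$. From \eqref{close}, Lemma \ref{small} and Cauchy's estimates we obtain two expansions:
\begin{align}
\cD_\ell(\lambda,\theta)&=\cD_\ell(0,\theta)+\lambda\big(\diag(E_1,E_2)+O(e^{-2\ell/3})\big),\label{exp1}\\
\cD_\ell(\lambda,\theta)&=\cD_\ell(0,\theta)+\lambda\diag(\tilde n_1,\tilde n_2)+O\big(|\lambda|^2+e^{-2\ell/3}|\lambda||\theta|\big).\label{exp2}
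\end{align}
Here $\diag(\tilde n_1,\tilde n_2)=\partial_\lambda\cD_\ell(0,0)$, which is real and diagonal by \eqref{sym}. Moreover $\tilde n_j=n_j+O(e^{-2\ell/3})\in(0,1)$.

Suppose that $\cD_\ell(\lambda,\theta)z=0$ with $|z|=1$, and that either $\Re\lambda\ge0$ or $|\lambda|\le\delta/2$. By \eqref{exp1}, \eqref{Elower} and Lemma \ref{matrix},
\[
|\lambda|\le C\delta^{-1}e^{-\ell}|\theta| .
\]
So the remainder in \eqref{exp2} is $O(\delta^{-2}e^{-5\ell/3}\theta^2)=o(e^{-\ell})\theta^2$. Multiply the equation $\cD_\ell z=0$ on the left by $(M_{21}\bar z_1,M_{12}\bar z_2)$. The off-diagonal entries of $\cD_\ell(0,\theta)$ contribute
\[
ie^{-\ell}M_{12}M_{21}\sin\theta\,(\bar z_1z_2+\bar z_2z_1),
\]
which is purely imaginary. Taking real parts, we find
\[
\Re\lambda\,\big(M_{21}\tilde n_1|z_1|^2+M_{12}\tilde n_2|z_2|^2\big)\le-C^{-1}e^{-\ell}\theta^2 .
\]
Hence
\begin{equation}\label{diffbound}
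\Re\lambda\le-C^{-1}e^{-\ell}\theta^2,\qquad\text{and}\quad \lambda=0\ \text{ if }\ \theta=0 .
\end{equation}
Together with Lemma \ref{outer}, this proves (D1).

Since $\cD_\ell(0,0)=0$ and $\partial_\lambda\cD_\ell(0,0)$ is invertible, parts (i) and (iii) of Lemma \ref{LS} give (D2).

Finally, the function $\theta^{-2}\det\cD_\ell(\theta\zeta,\theta)$ is analytic. At $\theta=0$ it equals
\[
\tilde n_1\tilde n_2\zeta^2+e^{-2\ell}M_{12}(0)M_{21}(0),
\]
which has two distinct imaginary roots. So the two small eigenvalues are analytic in $\theta$, with $c_1=-c_2\ne0$. By \eqref{sym} we have $\overline{\lambda_j(\theta)}=\lambda_j(-\theta)$ for real $\theta$, so the $d_j$ are real. They are positive by \eqref{diffbound}. This proves (D3).
\end{proof}

\section{Reduction of the full system}\label{s:full}

We now prove Theorem \ref{transfer}. Let $P$ have period $\ell$, speed $\hat c_0$ and frequency $\hat\omega_0$. These are fixed from now on. Given a small $\mu>0$, choose $\eps=\sqrt\mu+O(\mu)$ such that $k_*\ell/\eps\in2\pi\ZZ$. For $(\hat c,\hat\omega)$ near $(\hat c_0,\hat\omega_0)$, put
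\[
c=c_*+\eps\hat c,\qquad \tau=\omega_*+ck_*+\eps^2\hat\omega,\qquad y=x-ct,\qquad (\Hx,\xi)=(\eps y,\ k_*y+\tau t).
\]
By (H4), $\tau\neq0$. By the choice of $\eps$, functions of $(\Hx,\xi)$ on $\TT=(\RR/\ell\ZZ)\times(\RR/2\pi\ZZ)$ are the same as functions of $(y,t)$ with periods $\ell/\eps$ and $2\pi/|\tau|$.

Define
\[
D=k_*\partial_\xi+\eps(\partial_{\Hx}+i\sigma),\qquad \cM(\lambda,\sigma)=\lambda+\tau\partial_\xi-cD-\sum_j\cL_j(\mu)D^j .
\]
The existence problem for $\bar u=U(\Hx,\xi)$ and the problem for its exponents are, respectively,
\begin{equation}\label{two}
\cM(0,0)U=\cN(U),\qquad \cM(\lambda,\sigma)V=\cN'(U)V,\quad \theta=\sigma\ell .
\end{equation}
In the nonlinear terms $\partial_x$ is replaced by $D$, with $\sigma=0$ when it acts on $U$.

Let $\cN_2$ and $\cN_3$ be the symmetric quadratic and cubic Taylor terms of $\cN(\cdot,0)$. Let $r(k,\mu)$ and $\tilde r(k,\mu)$ be right and left critical eigenvectors, analytic in $k$, with $\tilde rr=1$. The Landau constant is defined as follows. Replace $\partial_x$ by $k_*\partial_\xi$, and put $\Phi=Ae^{i\xi}r+c.c.$ Let $\Phi_2$ be the solution of $(\omega_*\partial_\xi-L(0))\Phi_2=\cN_2(\Phi,\Phi)$ in the modes $1$ and $e^{\pm2i\xi}$. Then
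\begin{equation}\label{landau}
\gamma|A|^2A=\tilde r\cdot\big(\text{coefficient of $e^{i\xi}$ in }2\cN_2(\Phi,\Phi_2)+\cN_3(\Phi,\Phi,\Phi)\big).
\end{equation}
Other normalizations of $A$ multiply $\gamma$ by a positive number.

\subsection{Noncritical modes}
On the mode $e^{i(\eta\xi+K\Hx)}$, with $\eta\in\ZZ$ and $K\in\frac{2\pi}\ell\ZZ$, the operator $\cM$ acts as the matrix
\[
\hat\cM=\lambda+i\eta\tau-ick-\hat L(k,\mu),\qquad k=\eta k_*+\eps(K+\sigma).
\]
Fix a small $\rho>0$. Let $\Pi$ be the multiplier that equals the critical eigenprojection of $\hat L(k,\mu)$ when $\eta=\pm1$ and $|\eps K|\le\rho$, and is zero otherwise. For $\eta=-1$ we use the conjugate eigenvalue.

We let $\sigma$ range over a bounded complex neighborhood of $[-\pi/\ell,\pi/\ell]$, and $\lambda$ over the half-strip
\begin{equation}\label{strip}
\Re\lambda\ge-\eps^2,\qquad|\Im\lambda|\le\tfrac23|\tau_*| .
\end{equation}
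This half-strip contains a representative of every exponent with $\Re\lambda\ge0$.

\begin{lemma}\label{noncrit}
For small $\eps$, the matrix $\hat\cM$ is invertible on the range of $I-\Pi$, and
\[
|\hat\cM^{-1}(I-\Pi)|\le C(1+|\eta|+|k|^m)^{-1}.
\]
\end{lemma}

\begin{proof}
When $|\eta|+|k|+|\lambda|$ is large, this follows from (H1), since $|\lambda+i\eta\tau|\ge C^{-1}|\eta|$ in \eqref{strip}. In the remaining bounded range we let $\eps\to0$ and use compactness. By (H2), the limiting matrix is singular only if $k=\pm k_*$ and $\lambda+i(\eta\mp1)\tau_*=0$. By (H4) and \eqref{strip}, this forces $\eta=\pm1$ and $\lambda=0$, and hence $\eps K\to0$. For these modes, $I-\Pi$ removes the only singular direction.
\end{proof}

Let $\cY$ be the space with norm $\|(1+|\eta|+|k|^m)\hat U\|_{H^2(\TT)}$, where $k$ is taken at $\sigma=0$. The operators $D^j:\cY\to H^2$ for $j\le m$, and $\cM^{-1}(I-\Pi):H^2\to\cY$, are bounded uniformly in $\eps$. Recall that $H^2(\TT)$ is an algebra.

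On the critical modes with $\eta=1$, the operator $\cM$ acts as multiplication by $\lambda+\eps^2m_\eps(K+\sigma)$. By (H3) and Taylor expansion,
\begin{equation}\label{meps}
m_\eps(K)=m_0(K)+O(\eps\langle K\rangle^3),\qquad m_0(K)=i\hat\omega-i\hat cK+aK^2-b .
\end{equation}
If $\rho$ is small, then for $|\eps K|\le\rho$ we also have
\begin{equation}\label{sector}
\Re m_\eps(K+\sigma)\ge C^{-1}K^2-C,\qquad |m_\eps(K+\sigma)|\le C\langle K\rangle^2 .
\end{equation}

Fix a large constant $\Lambda$, and write $\lambda=\eps^2\hl$. Define
\[
\cR_\eps=\mathbf 1_{|\eps K|\le\rho}\,(\Lambda+\hl+m_\eps)^{-1},\qquad \cR_0=(\Lambda+\hl+m_0)^{-1}.
\]
For bounded $\hl$ with $\Re\hl\ge-1$, estimates \eqref{meps} and \eqref{sector} give $|\cR_\eps-\cR_0|\le C\eps\langle K\rangle^{-1}$. Hence
\begin{equation}\label{Rconv}
\|\cR_\eps-\cR_0\|_{H^2\to H^3}\le C\eps .
\end{equation}
The same bound holds for the derivatives with respect to $(\hat c,\hat\omega)$.

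For a function $A(\Hx)$, and a function $F$ on $\TT$, define
\[
\cJ A=\sum_{|\eps K|\le\rho}\hat A(K)\,r(k,\mu)\,e^{i(\xi+K\Hx)}+c.c.,\qquad
\cJ^*F=\sum_{|\eps K|\le\rho}\tilde r(k,\mu)\,\hat F(1,K)\,e^{iK\Hx}.
\]
For the eigenvalue problem we use the complexified versions of these maps, in which the modes $\eta=\pm1$ carry independent amplitudes.

We shall use the following observation. A bounded multiplier that equals a constant plus $O(\eps\langle K\rangle)$ differs from that constant by $O(\eps)$ as an operator from $H^3$ to $H^2$. For bounded $\hl$ and $j<m$, this applies to $D^j\cJ$, to $\cJ^*$, and to $D^j\cM^{-1}$ on the modes $\eta=0,\pm2$. In each case the constant is the corresponding operator in \eqref{landau}. We call this replacement \emph{freezing}.

\subsection{Existence}
Write $U=\eps\cJ A+\eps^2Z$, where $\Pi Z=0$ and $A$ lies in a bounded subset of $H^3$. Uniformly for bounded $Z\in\cY$, and together with first derivatives, we have in $H^2$
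\begin{equation}\label{Nexp}
\eps^{-2}\cN(U)=\cN_2(\cJ A,\cJ A)+\eps\big(2\cN_2(\cJ A,Z)+\cN_3(\cJ A,\cJ A,\cJ A)\big)+O(\eps^2).
\end{equation}
The first term lies in the modes $\eta=0,\pm2$, so $\Pi$ and $\cJ^*$ annihilate it.

By Lemma \ref{noncrit}, the noncritical equation $Z=\eps^{-2}\cM^{-1}(I-\Pi)\cN(U)$ can be solved by contraction. This gives
\[
Z=\cM^{-1}\cN_2(\cJ A,\cJ A)+O(\eps)\quad\text{in }\cY .
\]
The critical equation is $m_\eps A=\cC_\eps(A)$, where $\cC_\eps(A):=\eps^{-3}\cJ^*\cN(U)$. We insert $Z$ into \eqref{Nexp} and freeze the multipliers, beginning with the innermost. By \eqref{landau},
\[
\cC_\eps(A)=\gamma|A|^2A+O(\eps)\quad\text{in }H^2 .
\]
The same holds for the first derivatives with respect to $A\in H^3$ and $(\hat c,\hat\omega)$.

It remains to solve
\begin{equation}\label{fixed}
A-\cR_\eps(\Lambda A+\cC_\eps(A))=0\quad\text{in }H^3,
\end{equation}
where $\hl=\sigma=0$. By \eqref{Rconv}, the left side is $O(\eps)$-close in $C^1$ to its limit at $\eps=0$. That limit is $\cR_0$ applied to the profile equation for \eqref{wave}, so it vanishes at $(P,\hat c_0,\hat\omega_0)$.

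The derivatives of the profile equation with respect to $\hat c$ and $\hat\omega$ are $-P'$ and $iP$. By (D2), these span a complement of the range of its linearization in $A$. After two phase conditions are imposed, the derivative is therefore invertible. So \eqref{fixed} has a solution
\[
(A,\hat c,\hat\omega)=(P,\hat c_0,\hat\omega_0)+O(\eps).
\]
The resulting $\bar u$ is a bounded classical solution of \eqref{std} for all $t\in\RR$, and so it is smooth. It has the form stated in Theorem \ref{transfer}.

\subsection{Stability}
In the second equation of \eqref{two}, write $V=\cJ\mathbf A+\eps\tilde Z$, where $\mathbf A=(A_1,A_2)$ and $\Pi\tilde Z=0$. We have
\[
\cN'(U)V=2\eps\cN_2(\cJ A,V)+\eps^2\big(2\cN_2(Z,V)+3\cN_3(\cJ A,\cJ A,V)\big)+O(\eps^3\|V\|_{\cY}).
\]
Lemma \ref{noncrit} and a Neumann series give
\[
\tilde Z=2\cM^{-1}\cN_2(\cJ A,\cJ\mathbf A)+O(\eps\|\mathbf A\|_{H^2}),
\]
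for all $\lambda$ in \eqref{strip}, and analytically in $(\lambda,\sigma)$. Since $\cJ^*\cN_2(\cJ A,\cJ\mathbf A)=0$, the critical equation takes the form
\begin{equation}\label{critlin}
(\hl+m_\eps)\mathbf A=\cC_\eps'(\lambda,\sigma)\mathbf A .
\end{equation}
Here $m_\eps$ also denotes its conjugate counterpart in the second component, and $\cC_\eps'$ is bounded on $H^2$ uniformly in $\eps,\lambda,\sigma$.

By \eqref{sector}, we have $|\hl+m_\eps|\ge C^{-1}|\hl|-C$ for $\Re\hl\ge0$. So there is $R$, independent of $\eps$, such that \eqref{critlin} has no nonzero solution with $\Re\hl\ge0$ and $|\hl|\ge R$.

For $|\hl|\le R$, freezing gives $\cC_\eps'=\cC_0'+O(\eps)$ from $H^3$ to $H^2$. Here $\cC_0'$ is the derivative of the right side of \eqref{landau}, that is, the complexified linearization of $\gamma|A|^2A$ at $P$. By \eqref{Rconv}, the analytic families
\[
\cF_\eps(\hl,\sigma)=I-\cR_\eps(\Lambda+\cC_\eps')\quad\text{on }H^3\times H^3
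\]
converge uniformly in norm to $\cF_0$. The operator $\cF_0$ is a compact perturbation of the identity, and its kernel is the Bloch eigenspace of the (cGL) wave. By (D1) for that wave, $\cF_\eps$ is invertible for small $\eps$, $\Re\hl\ge0$ and $\sigma\in[-\pi/\ell,\pi/\ell]$, outside any given neighborhood of $(\hl,\sigma)=(0,0)$.

Near $(0,0)$ we apply Lemma \ref{LS} with $\cB_0=\cF_0(0,0)$. This gives matrices $\cD_\eps(\hl,\sigma)$ that converge uniformly to $\cD_0(\hl,\sigma)$ on a fixed complex neighborhood of $(0,0)$.

The functions $U_{\Hx}$ and $U_\xi$ solve the linearized equation. They are independent, because their critical parts, divided by $\eps$, converge to $P'$ and $iP$. Hence $\cD_\eps(0,0)=0$. By (D2) for the (cGL) wave, $\partial_{\hl}\cD_0(0,0)$ is invertible, and so $\partial_{\hl}\cD_\eps(0,0)$ is invertible too.

A Jordan block of the period map would produce a solution $V_1+tV_0$ of the linearized equation, with $V_0\ne0$ and $V_0,V_1$ doubly periodic. After elimination of the noncritical modes, this would give a Jordan chain of $\cF_\eps$. That is excluded by Lemma \ref{LS}(iii). So (D2) holds for $\bar u$.

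Finally, the functions $\Delta_\eps(\zeta,\sigma)=\sigma^{-2}\det\cD_\eps(\sigma\zeta,\sigma)$ are analytic, and they converge to $\Delta_0$. By (D3) for the (cGL) wave, $\Delta_0(\cdot,0)$ is a quadratic polynomial with two simple roots. Hence $\Delta_\eps$ has two analytic roots $\zeta_j^\eps(\sigma)$, which converge to $\zeta_j^0(\sigma)$ uniformly on a fixed disc. By Rouch\'e's theorem, the $\sigma\zeta_j^\eps(\sigma)$ are the only zeros of $\det\cD_\eps$ in a fixed neighborhood of $(0,0)$.

The equation is real, so $\overline{\zeta_j^\eps(\sigma)}=-\zeta_j^\eps(-\sigma)$ for real $\sigma$. Thus $\zeta_j^\eps(0)$ is imaginary and $(\zeta_j^\eps)'(0)$ is real. The latter is close to $(\zeta_j^0)'(0)<0$. It follows that
\[
\Re\big(\sigma\zeta_j^\eps(\sigma)\big)\le-C^{-1}\sigma^2
\]
on a fixed interval around $\sigma=0$. This proves (D3) and completes the proof of (D1). Theorem \ref{transfer} is proved. \qed

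\section{Nonlinear stability}\label{s:nonlin}

It remains to prove Theorem \ref{nonlin}. We rescale so that both periods equal $1$. We write the equation in the moving frame as $\cP(u)=0$, and put $\nabla=(\partial_y,\partial_t)$.

We use two standard facts about parabolic systems; see, for example, \cite{H}.

\medskip
\noindent(L1) Let $k\ge m$. If $E=\|u-\bar u\|_{H^m}$ is small at time $t_1$, then $u$ exists on $[t_1,t_1+5]$. Moreover $\|u-\bar u\|_{H^m}\le CE$ on that interval, and $\|u-\bar u\|_{H^k}\le CE$ on $[t_1+1,t_1+5]$.

\smallskip
\noindent(L2) Let $w$ solve a linear parabolic system on $\RR\times[t_1,t_1+3]$ with source $F$. Suppose the principal part is constant, and the other coefficients have sufficiently many bounded derivatives. Then, in space-time norms and for some fixed $k'$,
\[
\|w\|_{H^{m+2}(\RR\times[t_1+\frac12,\,t_1+3])}\le C\big(\|w\|_{L^2(\RR\times[t_1,\,t_1+\frac14])}+\|F\|_{H^{k'}(\RR\times[t_1,\,t_1+3])}\big).
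\]

\subsection{Linear estimates}
Let $\cE(t,s)$ be the evolution operator of the equation $\cP'(\bar u)v=0$.

\begin{lemma}\label{linear}
There is a decomposition $\cE(t,s)g=\nabla\bar u(t)\cdot\cS(t,s)g+\tilde\cE(t,s)g$ such that $\cS(t,s)=0$ for $t-s\le4$, and
\begin{gather*}
\|\cS(t,s)g\|_{L^2}\le C(1+t-s)^{-1/4}\|g\|_{L^1},\\
\|\nabla^j\cS(t,s)g\|_{L^2}+\|\tilde\cE(t,s)g\|_{L^2}\le C_j(1+t-s)^{-3/4}\|g\|_{L^1\cap L^2}\qquad(j\ge1).
\end{gather*}
\end{lemma}

\begin{proof}
We use the Bloch decomposition $g=\int_{-\pi}^\pi e^{i\theta y}\check g(\theta,y)\,d\theta$. The period maps on $L^2(\RR/\ZZ)$ are compact, and analytic in $\theta$.

For small $\theta$, by (D2), the period map acts on its two-dimensional critical subspace as $I+\theta M(\theta)$. By (D3), the matrix $M(0)$ has distinct eigenvalues. So there are smooth, doubly periodic Floquet modes $\phi_j(\theta,y,t)$ and dual modes $\tilde\phi_j(\theta,y,t)$, analytic in $\theta$. They satisfy $\phi_j(0,\cdot)=z_j\cdot\nabla\bar u$ for some $z_j\in\CC^2$.

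Let $\chi_1(\theta)$ be a cutoff to a small neighborhood of $0$. By (D1), compactness in $\theta$ and Parseval's identity, $\cE(t,s)g$ differs from
\[
\sum_j\int\chi_1(\theta)\,e^{i\theta y+\lambda_j(\theta)(t-s)}\,\phi_j(\theta,y,t)\,\big(\tilde\phi_j(\theta,\cdot,s),\check g(\theta)\big)_{L^2(0,1)}\,d\theta
\]
by a term that decays exponentially in $L^2$.

To define $\cS$, we replace $\phi_j$ by $z_j$ in this formula and take the real part. We then multiply by a smooth function of $t-s$ that equals $0$ on $[0,4]$ and $1$ on $[5,\infty)$.

The inner product in the formula is bounded by $C\|g\|_{L^1}$, and $\Re\lambda_j\le-C^{-1}\theta^2$. Each derivative of $\cS$ not falling on the time cutoff contributes a factor $O(\theta)$. So does the difference $\phi_j(\theta)-\phi_j(0)$. The estimates now follow from Parseval's identity.
\end{proof}

\subsection{The modulated equation}
Let $\varphi(y,t)\in\RR^2$ be small with bounded derivatives, and put $v=u\circ(\id-\varphi)-\bar u$. By the chain rule,
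\[
\cP(u)\circ(\id-\varphi)=\cG(v,\varphi).
\]
Here $\cG$ is a smooth function of $\nabla^jv$ for $0\le j\le m$, of $\nabla^j\varphi$ for $1\le j\le m$, and periodically of $(y,t)$. It does not depend on $\varphi$ itself, and $\cG(0,0)=0$.

To first order, $u=\bar u+v+\varphi\cdot\nabla\bar u$. Since $\cP(\bar u)=0$, the linear part of $\cG$ is therefore $\cP'(\bar u)(v+\varphi\cdot\nabla\bar u)$. Thus a solution $u$ satisfies
\begin{equation}\label{mod}
\cP'(\bar u)(v+\varphi\cdot\nabla\bar u)=\cQ,\qquad |\cQ|\le C\Big(\sum_{j=0}^m|\nabla^jv|+\sum_{j=1}^m|\nabla^j\varphi|\Big)^2,
\end{equation}
as long as the quantity in parentheses is small. Where $\varphi\equiv0$, the term $\cQ$ involves only $v,\dots,\partial_y^{m-1}v$.

We define the modulation by
\begin{equation}\label{phi}
\varphi(t)=\cS(t,0)v_0+\int_0^t\cS(t,s)\cQ(s)\,ds,\qquad v_0=u_0-\bar u(\cdot,0).
\end{equation}
This determines $\varphi$ up to time $N+4$ from $\cQ$ up to time $N$, so it can be imposed step by step. Duhamel's formula for \eqref{mod} then gives
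\begin{equation}\label{v}
v(t)=\tilde\cE(t,0)v_0+\int_0^t\tilde\cE(t,s)\cQ(s)\,ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{nonlin}]
Fix $k\ge2m$ large enough for the use of (L2) below. We prove the following statement by induction on $N\ge4$.

\medskip
\noindent$(I_N)$ The solution $u$ exists on $[0,N+1]$, with $\|u-\bar u\|_{H^k}\le1$ on $[1,N+1]$. The functions $\varphi,v,\cQ$ are defined on $[0,N]$, and $\|\cQ(t)\|_{L^1\cap L^2}\le E_0(1+t)^{-3/2}$ there.
\medskip

For $N=4$ we have $\varphi=0$, and $(I_4)$ follows from (L1) if $E_0$ is small.

Assume $(I_N)$. All constants below are independent of $N$. By \eqref{phi}, \eqref{v} and Lemma \ref{linear}, the function $\varphi$ is defined on $[0,N+4]$, and
\begin{equation}\label{decay}
\begin{gathered}
\|\varphi(t)\|_{L^2}\le CE_0(1+t)^{-1/4},\qquad\|\nabla^j\varphi(t)\|_{L^2}\le C_jE_0(1+t)^{-3/4}\quad(j\ge1,\ t\le N+4),\\
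\|v(t)\|_{L^2}\le CE_0(1+t)^{-3/4}\quad(t\le N).
\end{gathered}
\end{equation}
In particular, $\id-\varphi$ is a diffeomorphism onto its image, $O(E_0)$-close to the identity together with its derivatives. Composition with it or its inverse changes space-time Sobolev norms on strips by at most a constant factor, provided the strips are slightly enlarged.

Put
\[
u^\varphi=\bar u\circ(\id-\varphi)^{-1},\qquad w=u-u^\varphi,
\]
so that $v=w\circ(\id-\varphi)$. By \eqref{decay}, on the strip $\RR\times[N-\frac34,N-\frac12]$ we have
\[
\|w\|_{L^2}\le CE_0N^{-3/4},\qquad\|u^\varphi-\bar u\|_{L^2}\le CE_0 .
\]
So there is a time $t_1\in[N-\frac34,N-\frac12]$ at which $\|u-\bar u\|_{L^2}\le CE_0$. Interpolation with the $H^k$ bound gives $\|u-\bar u\|_{H^m}\le CE_0^{1/2}$ at time $t_1$. By (L1), the solution $u$ extends to $[0,N+3]$, with $\|u-\bar u\|_{H^k}\le1$ on $[1,N+3]$.

The difference $\cP(u)-\cP(u^\varphi)$ is a linear parabolic operator applied to $w$, with coefficients as in (L2). So $w$ solves a system of that type with source $-\cP(u^\varphi)$. Moreover,
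\[
\cP(u^\varphi)\circ(\id-\varphi)=\cG(0,\varphi),
\]
which vanishes with the derivatives of $\varphi$. By \eqref{decay}, the source is therefore $O(E_0N^{-3/4})$ in $H^{k'}$ of the strip $\RR\times[N-\frac34,N+\frac94]$. Now (L2) gives
\begin{equation}\label{wbound}
\|w\|_{H^{m+2}(\RR\times[N-\frac14,N+2])}\le CE_0N^{-3/4}.
\end{equation}

Hence $v$ is defined on $[N,N+1]$, and $\|v\|_{H^{m+2}(\RR\times[N,N+1])}\le CE_0N^{-3/4}$. By Sobolev embedding, $\nabla^jv(t)$ obeys the same bound in $L^2\cap L^\infty$, for $j\le m$ and $t\in[N,N+1]$. So \eqref{mod} and \eqref{decay} give
\[
\|\cQ(t)\|_{L^1\cap L^2}\le CE_0^2(1+t)^{-3/2},\qquad t\in[N,N+1].
\]
If $CE_0\le1$, this proves $(I_{N+1})$.

Thus $u$ is global, and \eqref{decay} and \eqref{wbound} hold for every $N$. Finally,
\[
\|\varphi\|_{L^\infty}\le C\|\varphi\|_{L^2}^{1/2}\|\varphi_y\|_{L^2}^{1/2}\le CE_0(1+t)^{-1/2}.
\]
Since $u-\bar u=w+(u^\varphi-\bar u)$, this and \eqref{wbound} give the $L^\infty$ estimate for $t\ge4$. For $t\le4$ it follows from (L1).
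\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{cGLthm} provides a diffusively stable wave of \eqref{cGL}. For every small $\mu>0$, Theorem \ref{transfer} lifts it to a diffusively stable solution of \eqref{std}, with amplitude comparable to $\sqrt\mu$. Theorem \ref{nonlin} applies to this solution.
\end{proof}

\end{document}
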